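\documentclass[reqno,11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dr}{\,\mathrm{d}}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\er}{\mathrm{e}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Enclosures of every order for the phase and zeros of Bessel functions and their derivatives}
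\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Debye expansions of the phase functions of Bessel functions and of their derivatives are enveloping to all orders, for all $x>\nu\ge0$. The first-order case is due to Filonov, Levitin, Polterovich and Sher. We convert these divergent expansions into elementary two-sided bounds which converge at a rate uniform in $\nu$. We also prove the enveloping property for the Airy-type expansions of the phase functions, which extend to $x<\nu$, and for Olver's uniform expansion of the zeros of $J_\nu$ and $Y_\nu$, for every zero and every non-negative order.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and main results}

\subsection{Setup I: Bessel functions and their derivatives}

Let $\nu\ge0$. The \emph{phase functions} $\theta_\nu$ and $\phi_\nu$ are the continuous arguments of $J_\nu+\ir Y_\nu$ and $J'_\nu+\ir Y'_\nu$ on $(0,+\infty)$, normalised by $\theta_\nu(0^+)=-\frac\pi2$ and $\phi_\nu(0^+)=\frac\pi2$. The function $\theta_\nu$ has a positive derivative, while $\phi_\nu$ strictly decreases on $(0,\nu)$ and strictly increases on $(\nu,+\infty)$. Also,
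\begin{equation}\label{eq:largex}
\theta_\nu(x)=x-\tfrac\pi4(2\nu+1)+o(1),\qquad \phi_\nu(x)=x-\tfrac\pi4(2\nu-1)+o(1)\qquad\text{as }x\to+\infty,
\end{equation}
see \cite[\S10.18]{DLMF}. Set
\[
c(\nu,\sigma):=\theta_\nu^{-1}\left(\sigma-\tfrac\pi4\right),\qquad \sigma>-\tfrac\pi4.
\]
For $\tau\in(0,1]$, the $k$th positive zero of $J_\nu\cos\pi\tau+Y_\nu\sin\pi\tau$ is $c\left(\nu,\pi(k+\tau-\frac54)\right)$. In particular, the zeros of $J_\nu$ and $Y_\nu$ are
\[
j_{\nu,k}=c\left(\nu,\pi(k-\tfrac14)\right),\qquad y_{\nu,k}=c\left(\nu,\pi(k-\tfrac34)\right).
\]
The zeros $j'_{\nu,k}$ and $y'_{\nu,k}$ of the derivatives are the points of $(\nu,+\infty)$ at which $\phi_\nu$ equals $\pi(k-\frac12)$ and $\pi k$, with the convention $j'_{0,1}:=0$.

Throughout, the index $\ell\in\{0,1\}$ counts derivatives with respect to the argument. We write $\HH$ for the open right half-plane and $\QQ$ for the open first quadrant.

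\subsection{Setup II: Stieltjes series}

For real numbers $f,f_1,f_2,\dots$, we write
\[
f\simeq f_1-f_2+f_3-\cdots
\]
if there is an even positive measure $m$ on $\RR$, with infinite support, such that
\[
f=\int\frac{\dr m(s)}{1+s^2},\qquad f_n=\int s^{2n-2}\dr m(s)\quad\text{for all }n\ge1 .
\]
This relation implies that all $f_n$ are positive, and it gives two families of bounds which involve only the numbers $f_n$.

First, the series is \emph{enveloping}: each remainder has the sign of the first omitted term and a smaller absolute value. More precisely,
\begin{equation}\label{eq:env}
\frac{f_{N+1}^2}{f_{N+1}+f_{N+2}}<(-1)^N\left(f-\sum_{n=1}^N(-1)^{n-1}f_n\right)<f_{N+1}\qquad\text{for all }N\ge0.
\end{equation}
Indeed, the middle expression equals $\int s^{2N}(1+s^2)^{-1}\dr m$, and the lower bound is the Cauchy--Schwarz inequality.

Secondly, the monic orthogonal polynomials of $m$ satisfy $\Pi_{n+1}=s\Pi_n-\alpha_{n+1}\Pi_{n-1}$ for $n\ge1$. With $\alpha_1:=f_1$, each $\alpha_n$ is positive and is a rational function of $f_1,\dots,f_n$; for example, $\alpha_2=f_2/f_1$ and $\alpha_3=f_3/f_2-f_2/f_1$. The \emph{convergents}
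\[
F_0:=0,\qquad F_N:=\alpha_1\big/\big(1+\alpha_2\big/(1+\cdots+\alpha_{N-1}/(1+\alpha_N))\big)
\]
of the Stieltjes continued fraction satisfy \cite{Ak}
\begin{equation}\label{eq:cf}
F_0<F_2<F_4<\dots<f<\dots<F_3<F_1=f_1 .
\end{equation}

\subsection{The approach and some history}

Classical bounds for $j_{\nu,k}$ come from truncating either McMahon's expansion for large $k$, as in Hethcote \cite{He} and Elbert--Laforgia \cite{EL}, or the expansion for large $\nu$, as in Qu--Wong \cite{QW}. Filonov, Levitin, Polterovich and Sher \cite{FLPS} worked with the Debye expansions of $\theta_\nu$ and $\phi_\nu$, in which $\nu$ and $x$ grow proportionally. They showed that two consecutive truncations enclose each phase function for all $x>\nu\ge0$. Their proof uses Sturm comparison, and each truncation needs its own polynomial inequality. Later, Dunster \cite{D2} bounded the error after three terms of Olver's uniform expansion \cite{O54} of $j_{\nu,k}$ for $\nu\ge1$, checking some auxiliary inequalities numerically.

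The closest result valid to all orders is due to Nemes \cite{N21}. He proved the enveloping property of McMahon's expansion, and of the large-argument expansion of $\theta_\nu$, for $|\nu|<\frac12$, and that of the expansions of Airy zeros. We borrow from that paper the idea of continuing a zero analytically in its index and reading off a sign on the imaginary axis. Bessel functions of imaginary order also govern the remainders in Debye's expansions of the Hankel functions \cite{N14}. For a recent use of Pick functions to study zeros of orthogonal polynomials as functions of a parameter, see \cite{Ca}.

Our method is to multiply the order and the argument by the same \emph{complex} number $\lambda$. For imaginary $\lambda$, the quotient $-\ir H^{(2)}/H^{(1)}$ has an elementary imaginary part, which exceeds $\frac12$. For the corresponding Airy quotient it equals $\frac12$. Together with the maximum principle, these two facts fix the signs of all remainders at once. To treat the zeros, we show that $c(\nu,\sigma)$ extends to a function of two complex variables with positive real part.

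The results are stated in \S\S\ref{subs:auxI}--\ref{subs:mainIII} and proved in \S\ref{sec:proofs}. Ultraspherical Bessel derivatives are treated in \S\ref{sec:ultra}, and \S\ref{sec:bench} contains a comparison with earlier bounds.

\subsection{Definitions and properties of the auxiliary functions I}\label{subs:auxI}

For $x\ge\nu\ge0$, $x>0$, let
\begin{gather*}
p:=\sqrt{x^2-\nu^2},\qquad \xi=\xi_\nu(x):=p-\nu\arccos\frac\nu x,\qquad\text{so that }\ \xi_\nu'(x)=\frac px,\\
R_0(\nu,x):=\xi-\frac\pi4-\theta_\nu(x),\qquad R_1(\nu,x):=\phi_\nu(x)-\xi-\frac\pi4 .
\end{gather*}
Define polynomials in $q$ by $P_{\ell,1}:=\frac18q+\frac5{24}\nu^2q^3$ for $\ell=0$, $P_{\ell,1}:=-\frac38q-\frac7{24}\nu^2q^3$ for $\ell=1$, and
\[
P_{\ell,n+1}(q):=\frac{q^2(1+\nu^2q^2)}2P'_{\ell,n}(q)+\int_0^q\frac{u^2(1+\nu^2u^2)}2\sum_{r=1}^{n-1}P'_{\ell,r}(u)P'_{\ell,n-r}(u)\dr u .
\]
These are the coefficients of the Liouville--Green expansions in exponential form, cf.\ \cite{D1} and \cite[Chapter 10]{O74}. For $x>\nu$, put $d_{\ell,n}=d_{\ell,n}(\nu,x):=(-1)^\ell P_{\ell,2n-1}(1/p)$. Thus
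\begin{align*}
d_{0,1}&=\frac{3x^2+2\nu^2}{24p^3},& d_{0,2}&=\frac{25}{384p^3}+\frac{531\nu^2}{640p^5}+\frac{221\nu^4}{128p^7}+\frac{1105\nu^6}{1152p^9},\\
d_{1,1}&=\frac{9x^2-2\nu^2}{24p^3},& d_{1,2}&=\frac{21}{128p^3}+\frac{869\nu^2}{640p^5}+\frac{315\nu^4}{128p^7}+\frac{1463\nu^6}{1152p^9}.
\end{align*}
The Debye expansions of the phase functions, see \cite{Ho}, state that locally uniformly in $x>\nu$,
\begin{equation}\label{eq:debye}
R_\ell(\lambda\nu,\lambda x)\sim\sum_{n\ge1}(-1)^{n-1}d_{\ell,n}\lambda^{1-2n}\qquad\text{as }\lambda\to+\infty .
\end{equation}
Finally, for $y>\mu\ge0$ we set
\[
\omega_\ell(\mu,y):=\arctan\frac{(-1)^\ell\cosh(\pi\mu)\,K^{(\ell)}_{\ir\mu}(y)}{\pi\Re I^{(\ell)}_{\ir\mu}(y)},
\]
where $I$ and $K$ are the modified Bessel functions. By Lemma \ref{lem:signs} below, $0<\omega_\ell<\frac\pi2$.

\subsection{Main results I: elementary bounds for the phase functions}

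\begin{theorem}\label{thm:debye}
For all $x>\nu\ge0$ and $\ell\in\{0,1\}$,
\begin{equation}\label{eq:exact}
R_\ell(\nu,x)=\frac1\pi\int_0^\infty\frac{\omega_\ell(s\nu,sx)}{1+s^2}\dr s,\qquad
d_{\ell,n}=\frac1\pi\int_0^\infty s^{2n-2}\omega_\ell(s\nu,sx)\dr s .
\end{equation}
Consequently $R_\ell(\nu,x)\simeq d_{\ell,1}-d_{\ell,2}+d_{\ell,3}-\cdots$, and \eqref{eq:env} and \eqref{eq:cf} hold for this series.
\end{theorem}

\begin{remark}
The main results of \cite{FLPS}, Theorems 1.4 and 1.10 there, are the inequalities $0<R_\ell<d_{\ell,1}$, combined near $x=\nu$ with the monotonicity of the phase. They are contained in the case $N=0$ of \eqref{eq:env}. For $\nu=\ell=0$, the enveloping property is due to Nemes \cite{N21}.
\end{remark}

The accuracy of these bounds can be estimated in terms of $\xi$ alone.

\begin{theorem}\label{thm:rate}
Let $x>\nu\ge0$, and let $F_{\ell,N}$ be the convergents of the series in Theorem \ref{thm:debye}. Then
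\[
d_{\ell,n}\le\frac8\pi\,\frac{(2n-2)!}{(2\xi)^{2n-1}},\qquad
F_{\ell,2N+1}-F_{\ell,2N}\le\frac2\xi\prod_{n=1}^N\left(1+\frac{4\xi}{\pi n}\right)^{-1}.
\]
In particular, $F_{\ell,N}\to R_\ell(\nu,x)$ as $N\to\infty$. Moreover, $R_\ell(\nu,x)\le\frac12\arctan(2d_{\ell,1})$.
\end{theorem}

Each $F_{\ell,N}$ is a rational function of $\nu$ and $p$. Since both phase functions increase on $(\nu,+\infty)$, we obtain at once

\begin{corollary}\label{cor:zeros}
Let $\nu\ge0$, and let $(f,f_N^-,f_N^+)$ be either of the triples
\[
\left(\theta_\nu,\ \xi-\tfrac\pi4-F_{0,2N+1},\ \xi-\tfrac\pi4-F_{0,2N}\right),\qquad
\left(\phi_\nu,\ \xi+\tfrac\pi4+F_{1,2N},\ \xi+\tfrac\pi4+F_{1,2N+1}\right).
\]
If $z>\nu$ and $f(z)=t$, then, with $\sup\emptyset:=\nu$,
\[
\sup\{x>\nu: f_N^+(x)\le t\}<z<\inf\{x>\nu: f_N^-(x)\ge t\},
\]
and both bounds tend to $z$ as $N\to\infty$. This applies to all positive zeros $j_{\nu,k}$, $y_{\nu,k}$, $j'_{\nu,k}$, $y'_{\nu,k}$.
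\end{corollary}

\subsection{Definitions and properties of the auxiliary functions II}

To go beyond $x>\nu$, we compare Bessel phases with Airy phases. Let $\beta_\ell(w)$, $w\in\RR$, be the continuous argument of $(-1)^\ell\big(\Ai^{(\ell)}(w)-\ir\Bi^{(\ell)}(w)\big)$ with $\beta_0(0)=-\frac\pi3$ and $\beta_1(0)=\frac\pi3$, cf.\ \cite[\S9.8]{DLMF}. The function $\beta_0$ decreases from $+\infty$ to $-\frac\pi2$. The function $\beta_1$ decreases from $+\infty$ to $\frac\pi3$ on $(-\infty,0]$, and then increases to $\frac\pi2$. Let
\[
\zeta=\zeta_\nu(x):=\sgn(\nu-x)\left|\frac32\int_\nu^x\frac{\sqrt{|r^2-\nu^2|}}r\dr r\right|^{2/3},\qquad x>0,
\]
so that $\zeta=-(\frac32\xi)^{2/3}$ for $x\ge\nu$. Define $w_0(\nu,x)$ for all $x>0$, and $w_1(\nu,x)$ for $x\ne\nu$, by
\[
\beta_0(w_0)=\theta_\nu(x),\qquad\qquad \beta_1(w_1)=\phi_\nu(x),\quad \sgn w_1=\sgn\zeta .
\]
The second definition requires $\phi_\nu(x)>\frac\pi3$, which is part of Theorem \ref{thm:airy}. As $\lambda\to+\infty$,
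\begin{equation}\label{eq:cherry}
\frac{w_0(\lambda\nu,\lambda x)}{\lambda^{2/3}}\sim\zeta+\sum_{n\ge1}(-1)^{n-1}\frac{e_{0,n}}{\lambda^{2n}},\qquad
\frac{|w_1(\lambda\nu,\lambda x)|}{\lambda^{2/3}}\sim|\zeta|+\sum_{n\ge1}(-1)^{n-1}\frac{e_{1,n}}{\lambda^{2n}},
\end{equation}
with elementary coefficients $e_{\ell,n}=e_{\ell,n}(\nu,x)$. The first ones are
\[
e_{0,1}=\frac{3x^2+2\nu^2}{24|\zeta|^{1/2}|x^2-\nu^2|^{3/2}}-\frac5{48\zeta^2},\qquad
e_{1,1}=\sgn(x-\nu)\left(\frac{9x^2-2\nu^2}{24|\zeta|^{1/2}|x^2-\nu^2|^{3/2}}-\frac7{48\zeta^2}\right).
\]
For $x>\nu$, \eqref{eq:cherry} follows from \eqref{eq:debye} by reversion, locally uniformly in $x$, because $\beta_\ell(w)+(-1)^\ell\frac\pi4$ has an expansion in odd powers of $\frac23|w|^{3/2}$ as $w\to-\infty$. For $x<\nu$, one uses in the same way the expansions of $\log|2J^{(\ell)}/Y^{(\ell)}|$ and $\log|2\Ai^{(\ell)}/\Bi^{(\ell)}|$ in odd powers of $\lambda$ and of $w^{3/2}$ \cite[\S\S9.7(ii), 10.19(ii)]{DLMF}.

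The first expansion in \eqref{eq:cherry} goes back to Cherry \cite{Ch}. It also holds at $x=\nu$, where its coefficients have removable singularities. See \cite[\S\S2--3]{D1}, which gives a recursion for the functions $\Upsilon_n(x/\nu)=(-1)^{n-1}\nu^{2n-2/3}e_{0,n}$.

\subsection{Main results II: bounding the phase functions on the whole half-line}

\begin{theorem}\label{thm:airy}
For all $\nu\ge0$ and all $x>0$,
\[
w_0(\nu,x)-\zeta\simeq e_{0,1}-e_{0,2}+e_{0,3}-\cdots .
\]
If $x\ne\nu$, then $\phi_\nu(x)>\frac\pi3$ and
\[
|w_1(\nu,x)|-|\zeta|\simeq e_{1,1}-e_{1,2}+e_{1,3}-\cdots .
\]
\end{theorem}

The simplest consequences are
\[
\beta_0(\zeta+e_{0,1})<\theta_\nu(x)<\beta_0(\zeta),\qquad
\beta_1(\zeta)<\phi_\nu(x)<\beta_1(\zeta+e_{1,1}\sgn\zeta),
\]
the first for all $x>0$ and the second for all $x\neq\nu$.

\subsection{Main results III: enveloping series for the zeros}\label{subs:mainIII}

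Corollary \ref{cor:zeros} requires a new inversion for each $N$. For the zeros of the Bessel functions themselves, one inversion is enough. This is a consequence of the next result. Let
\[
G_\ell:=\left\{\sigma\in\mathbb C:\ \Re\sigma>\frac{(-1)^{\ell+1}}2\arcsin\left(\tfrac12\er^{-2|\Im\sigma|}\right)\right\},\qquad\text{so that }\ G_1\subset\HH\subset G_0 .
\]

\begin{theorem}\label{thm:two}
The function $c(\nu,\sigma)$, $\nu\ge0$, $\sigma>-\frac\pi{12}$, extends to a continuous map $\overline\HH\times G_0\to\HH$ which is holomorphic in $\sigma$, and jointly holomorphic on $\HH\times G_0$.
\end{theorem}

Given $\sigma>0$, define $x_0,x_1,\dots$ by requiring that the formal series $X=x_0+x_1\epsilon-x_2\epsilon^2+\cdots$ solve
\begin{equation}\label{eq:rev1}
\xi_\nu(X)-\sum_{n\ge1}(-1)^{n-1}d_{0,n}(\nu,X)\,\epsilon^n=\sigma .
\end{equation}
Given $\sigma>-\frac\pi{12}$, let $a:=\beta_0^{-1}(\sigma-\frac\pi4)<0$, and define $\hat x_0,\hat x_1,\dots$ in the same way from
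\begin{equation}\label{eq:rev2}
\zeta_\nu(X)+\sum_{n\ge1}(-1)^{n-1}e_{0,n}(\nu,X)\,\epsilon^n=a .
\end{equation}
For $j_{\nu,k}$ and $y_{\nu,k}$, the number $a$ is the $k$th negative zero of $\Ai$ and of $\Bi$, respectively. We have
\begin{align*}
x_0&=\xi_\nu^{-1}(\sigma),& x_1&=\frac{x_0(3x_0^2+2\nu^2)}{24(x_0^2-\nu^2)^2},\\
\hat x_0&=\xi_\nu^{-1}\left(\tfrac23|a|^{3/2}\right),& \hat x_1&=\frac{\hat x_0(3\hat x_0^2+2\nu^2)}{24(\hat x_0^2-\nu^2)^2}-\frac{5\hat x_0}{48|a|^{3/2}\sqrt{\hat x_0^2-\nu^2}},
\end{align*}
and all later terms are elementary functions of $\nu$ and the leading term. The number $x_0$ is the lower bound of \cite{FLPS}. The series $\hat x_0+\hat x_1-\hat x_2+\cdots$ is Olver's uniform expansion \cite{O54}, in the form computed in \cite{D1}.

\begin{theorem}\label{thm:zeros}
Let $\nu\ge0$.
\begin{enumerate}[{\normalfont(i)}]
\item If $\sigma>0$, then $c(\nu,\sigma)-x_0\simeq x_1-x_2+x_3-\cdots$.
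\item If $\sigma>-\frac\pi{12}$, then $c(\nu,\sigma)-\hat x_0\simeq\hat x_1-\hat x_2+\hat x_3-\cdots$.
\end{enumerate}
In particular, both expansions of $j_{\nu,k}$ and of $y_{\nu,k}$ are enveloping for all $\nu\ge0$ and all $k\ge1$.
\end{theorem}

\begin{remark}\label{rem:false}
For $\nu=0$, the series in (i) is McMahon's, whose enveloping property is proved in \cite{N21}. The analogue of (i) for derivatives is false. For $\nu=0$, the corresponding series is $\sigma-\frac3{8\sigma}+\frac3{128\sigma^3}-\cdots$. At $\sigma=\frac\pi4$, the sum of its first two terms exceeds $j'_{0,1}=0$, although the third term is positive. Since $j'_{\nu,1}\to0$ as $\nu\to0^+$, the failure persists for small $\nu>0$.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Stieltjes functions}

We use the \emph{maximum principle} in its extended form. Let $u$ be harmonic and bounded above in a half-plane, a quadrant or a half-disc. If $\limsup u\le0$ at all but countably many boundary points, then $u\le0$. By the Phragm\'en--Lindel\"of theorem, boundedness near the boundary point $0$ may be relaxed to $o(|z|^{-1})$ in a half-plane, and to $o(|z|^{-2})$ in $\QQ$.

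A \emph{Stieltjes function} is one of the form $C+\int_{[0,\infty)}(s+t)^{-1}\dr\rho(s)$, with $C\ge0$ and $\rho$ a positive measure. These are exactly the non-negative functions of $t>0$ which extend holomorphically to $\mathbb C\setminus(-\infty,0]$ with non-positive imaginary part in the upper half-plane. The class is closed under finite pointwise limits. See \cite[Chapters 2 and 7]{SSV}.

\begin{lemma}\label{lem:st}
Let $f:(0,+\infty)\to\RR$ satisfy $f(\lambda)\sim f_0+\sum_{n\ge1}(-1)^{n-1}f_n\lambda^{-2n}$ as $\lambda\to+\infty$, and one of the following conditions:
\begin{enumerate}
\item[{\normalfont(A)}] $f$ extends continuously to $\QQ\cup(0,+\infty)$, holomorphically in $\QQ$, with $\Im f\le0$;
\item[{\normalfont(B)}] $\lambda f(\lambda)$ extends to a holomorphic map $\HH\to\HH$.
\end{enumerate}
Then there is an even positive measure $m$ with
\[
f(\lambda)=f_0+\int\frac{\dr m(s)}{\lambda^2+s^2},\qquad f_n=\int s^{2n-2}\dr m(s).
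\]
Condition {\normalfont(B)} implies $-\pi<\arg f\le0$ in $\QQ$. If, in addition to {\normalfont(A)} or {\normalfont(B)},
\begin{equation}\label{eq:at0}
f(\lambda)\to+\infty\quad\text{and}\quad\lambda^2f(\lambda)\to0\qquad\text{as }\lambda\to0^+,
\end{equation}
then $f(1)-f_0\simeq f_1-f_2+\cdots$.
\end{lemma}

\begin{proof}
Under (B), the harmonic function $\arg(\lambda f)$ is bounded by $\frac\pi2$ in modulus and vanishes on the positive axis. Hence $|\arg(\lambda f)|\le\arg\lambda$ in $\QQ$. This gives $-\pi<\arg f\le0$, and so (A).

Under (A), the function $t\mapsto f(\sqrt t)-f_0$ extends by reflection to $\mathbb C\setminus(-\infty,0]$, with non-positive imaginary part in the upper half-plane. It is therefore non-increasing for $t>0$, and it tends to zero, so it is a Stieltjes function with $C=0$. This gives $m$. If the formula for $f_n$ holds for $n\le N$, then
\[
(-1)^N\lambda^{2N+2}\left(f(\lambda)-f_0-\sum_{n=1}^N(-1)^{n-1}f_n\lambda^{-2n}\right)=\int\frac{\lambda^2s^{2N}}{\lambda^2+s^2}\dr m(s),
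\]
and monotone convergence gives it for $n=N+1$. If $m$ had finite support, $f$ would be rational in $\lambda^2$, contradicting \eqref{eq:at0}.
\end{proof}

\subsection{Bessel functions of imaginary order}

For $\mu\in\RR$ and $y>0$, write $K=K_{\ir\mu}(y)$ and $L=\Re I_{\ir\mu}(y)$. These are real solutions of $(yu')'=(y-\mu^2/y)u$, even in $\mu$, and
\[
KL'-K'L=1/y,\qquad \pi\Im I_{\ir\mu}(y)=-\sinh(\pi\mu)K .
\]
The connection formulae \cite[\S\S10.27, 10.34]{DLMF} give
\begin{gather}
K_{\ir\mu}(y\er^{\pi\ir})=\cosh(\pi\mu)K-\ir\pi L,\label{eq:Kcont}\\
H^{(1)}_{\ir\mu}(\ir y)=\frac2{\pi\ir}\er^{\pi\mu/2}K,\qquad
H^{(2)}_{\ir\mu}(\ir y)=\frac2\pi\er^{-\pi\mu/2}\big(\pi L+\ir\cosh(\pi\mu)K\big).\label{eq:Himag}
\end{gather}
For complex order and argument, define
\[
E_\ell(\nu,z):=-\ir\,\frac{\partial_z^\ell H^{(2)}_\nu(z)}{\partial_z^\ell H^{(1)}_\nu(z)} .
\]
Note that $E_\ell=\ir$ exactly when $J_\nu^{(\ell)}(z)=0$. For $\nu\ge0$ and $x>0$ we have $E_0=-\ir\er^{-2\ir\theta_\nu(x)}$ and $E_1=-\ir\er^{-2\ir\phi_\nu(x)}$. By \eqref{eq:Himag},
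\begin{equation}\label{eq:key}
E_\ell(\ir\mu,\ir y)=\ir b(\mu)+\pi\er^{-\pi\mu}\frac{L^{(\ell)}}{K^{(\ell)}},\qquad b(\mu):=\frac{1+\er^{-2\pi\mu}}2>\frac12 .
\end{equation}

\begin{lemma}\label{lem:signs}
If $y>0$ and $y\ge|\mu|$, then $K$, $-K'$, $L$ and $L'$ are positive.
\end{lemma}

\begin{proof}
For $y>|\mu|$ we have $(yKK')'=yK'^2+(y-\mu^2/y)K^2>0$, and $yKK'\to0$ at infinity. So $KK'<0$ in the stated range. By \cite[(10.31.3)]{DLMF},
\begin{equation}\label{eq:Isq}
L^2+\frac{\sinh^2(\pi\mu)}{\pi^2}K^2=|I_{\ir\mu}(y)|^2=\sum_{n\ge0}\binom{2n}n\frac{(y/2)^{2n}}{|\Gamma(n+1+\ir\mu)|^2},
\end{equation}
and the right-hand side has a positive derivative. Hence $LL'>0$. None of the four functions vanishes, and all are positive for large $y$.
\end{proof}

We also need the behaviour at the origin. For fixed $\nu\ge0$ and $x>0$, the power series give, as $t\to0$ with $|\arg t|\le\pi$,
\begin{equation}\label{eq:small}
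\begin{aligned}
K_{\ir t\nu}(tx)&=-\log t+O(1),&\qquad txK'_{\ir t\nu}(tx)&\to-1,\\
I_{\ir t\nu}(tx)&\to1,& txI'_{\ir t\nu}(tx)&=\ir t\nu+o(t).
\end{aligned}
\end{equation}

\subsection{Proof of Theorem \ref{thm:debye}}\label{subs:debye}

Fix $x>\nu\ge0$. For $t\neq0$, $|\arg t|\le\pi$, set
\begin{equation}\label{eq:h}
h_\ell(t):=\left(-\frac xp\right)^{\ell}\sqrt{\frac{2tp}\pi}\;\er^{t(\xi+\pi\nu/2)}K^{(\ell)}_{\ir t\nu}(tx).
\end{equation}
Then $h_\ell(\bar t)=\overline{h_\ell(t)}$, and for $\Re\lambda\ge0$, $\lambda\ne0$,
\begin{equation}\label{eq:Hh}
\big(\partial^\ell H^{(1)}_{\lambda\nu}\big)(\lambda x)=\left(\frac{\ir p}x\right)^{\ell}\sqrt{\frac2{\pi\lambda p}}\;\er^{\ir(\lambda\xi-\pi/4)}h_\ell(-\ir\lambda).
\end{equation}
The next lemma is Debye's approximation in a closed sector. We include the standard argument, cf.\ \cite[Chapter 6]{O74}.

\begin{lemma}\label{lem:LG}
We have $h_\ell(t)=1+O(1/t)$ as $t\to\infty$, uniformly for $|\arg t|\le\pi$.
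\end{lemma}

\begin{proof}
By symmetry, take $t=-\ir\lambda$ with $\Re\lambda\ge0$. The function $\xi_\nu$ maps $\QQ$ conformally onto the domain $\{\Re z>-\frac{\pi\nu}2\}\setminus\{\Re z\ge0,\ \Im z\le0\}$, as one sees by following the boundary. So there is a path $r(s)$, $s\ge0$, with $r(0)=x$ and $\xi_\nu(r(s))=\xi+\ir s$. Along it, put
\[
g(s):=\sqrt{\pi\lambda/2}\;(r^2-\nu^2)^{1/4}\er^{-\ir(\lambda\xi_\nu(r)-\pi/4)}H^{(1)}_{\lambda\nu}(\lambda r),\qquad V(s):=\frac{r^2(r^2+4\nu^2)}{4(r^2-\nu^2)^3}.
\]
The function $V$ is integrable and independent of $\lambda$. Bessel's equation becomes $g''-2\lambda g'=Vg$. Hankel's expansion gives $g\to1$ and $g'\to0$ as $s\to\infty$. Therefore
\[
g'(s)=-\int_s^\infty\er^{-2\lambda(u-s)}V(u)g(u)\dr u,\qquad
g(s)=1+\int_s^\infty\frac{1-\er^{-2\lambda(u-s)}}{2\lambda}V(u)g(u)\dr u .
\]
The kernels are bounded by $1$ and $1/|\lambda|$, so $g=1+O(1/\lambda)$ and $g'=O(1)$. Finally, $h_0(t)=g(0)$ and $h_1(t)=g(0)+O\big((|g(0)|+|g'(0)|)/|\lambda|\big)$.
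\end{proof}

By Lemma \ref{lem:signs}, $h_\ell$ is positive on the positive axis. By \eqref{eq:Kcont}, for $s>0$, $\mu=s\nu$ and $y=sx$,
\[
h_\ell(s\er^{\pi\ir})=\left(\frac xp\right)^\ell\sqrt{\frac{2sp}\pi}\;\er^{-s(\xi+\pi\nu/2)}\left(\pi L^{(\ell)}+\ir\cosh(\pi\mu)K^{(\ell)}\right).
\]
The argument of this number is $(-1)^\ell\omega_\ell(s\nu,sx)$. Thus $\Re h_\ell$ and $(-1)^\ell\Im h_\ell$ are non-negative on the boundary of the upper half-plane, away from $0$. They are bounded at infinity by Lemma \ref{lem:LG}, and are $O(|t|^{-1/2})$ at $0$ by \eqref{eq:small}. By the maximum principle, both are positive in the upper half-plane.

Hence $(-1)^\ell\arg h_\ell$ is a harmonic function there with values in $(0,\frac\pi2)$. Poisson's formula gives, for $\lambda>0$,
\begin{equation}\label{eq:poisson}
R_\ell(\lambda):=(-1)^\ell\,\frac{\log h_\ell(\ir\lambda)-\log h_\ell(-\ir\lambda)}{2\ir}=\frac1\pi\int_0^\infty\frac{\lambda\,\omega_\ell(s\nu,sx)}{\lambda^2+s^2}\dr s .
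\end{equation}
By \eqref{eq:Hh}, $R_\ell(\nu,x)-R_\ell(1)\in2\pi\mathbb Z$. This difference is continuous in $x$. Since $R_\ell(1)\in(0,\frac\pi4)$, and $R_\ell(\nu,x)\to0$ as $x\to\infty$ by \eqref{eq:largex}, the difference is zero. This proves the first formula in \eqref{eq:exact}.

Rescaling $s$ shows that $R_\ell(\lambda)=R_\ell(\lambda\nu,\lambda x)$. The second formula now follows from \eqref{eq:debye} by the monotone convergence argument of Lemma \ref{lem:st}. \qed

\medskip

We record some consequences. Formula \eqref{eq:poisson} extends $R_\ell(\lambda)$ to a continuous function on $\overline\HH$, holomorphic in $\HH$. By \eqref{eq:small}, Lemma \ref{lem:LG} and $0<\omega_\ell<\frac\pi2$,
\begin{equation}\label{eq:strip}
R_\ell(0)=\frac\pi4,\qquad R_\ell(\infty)=0,\qquad 0<\Re R_\ell(\lambda)<\frac\pi4\quad\text{for }\lambda\in\overline\HH\setminus\{0\}.
\end{equation}
By analytic continuation, on $\overline\HH\setminus\{0\}$ we also have
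\begin{equation}\label{eq:ER}
E_0(\lambda\nu,\lambda x)=\er^{-2\ir(\lambda\xi-R_0(\lambda))},\qquad E_1(\lambda\nu,\lambda x)=-\er^{-2\ir(\lambda\xi+R_1(\lambda))}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:rate}}\label{subs:rate}

We first show that
\begin{equation}\label{eq:omega}
\omega_\ell(\nu,x)<8\er^{-2\xi}\qquad\text{for all }x>\nu\ge0 .
\end{equation}
The function $h_0$ preserves the upper half-plane, so it increases on the positive axis, and $h_0(1)\le1$. The function $h_1-1$ is a Stieltjes function, and the total mass of its measure is $\lim_{\lambda\to+\infty}\lambda\Im h_1(-\ir\lambda)=d_{1,1}$. Since $\xi=\int_0^pu^2(u^2+\nu^2)^{-1}\dr u\le p^3/x^2$, we get
\[
h_1(1)\le1+d_{1,1}\le1+\frac3{8\xi}.
\]
Now fix $\nu$ and regard $\omega_\ell(\nu,x)$ as a function of $\xi$. The Wronskian and \eqref{eq:h} give
\[
\frac{\mathrm d}{\mathrm d\xi}\cot\omega_\ell=\frac{2\er^{2\xi}}{b(\nu)h_\ell(1)^2}\ge\frac{\er^{2\xi}}2\qquad\text{for }\xi\ge\frac38 .
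\]
If $\xi\ge\frac34$, integration over $[\xi-\frac38,\xi]$ yields $\cot\omega_\ell\ge\frac14(1-\er^{-3/4})\er^{2\xi}>\frac18\er^{2\xi}$, which implies \eqref{eq:omega}. If $\xi<\frac34$, then \eqref{eq:omega} holds because $\frac\pi2<8\er^{-3/2}$.

Since $\xi_{s\nu}(sx)=s\xi$, the bound for $d_{\ell,n}$ follows from \eqref{eq:exact} and \eqref{eq:omega}.

Next consider an arbitrary Stieltjes series with measure $m$. The denominators of its convergents satisfy $Q_0=Q_1=1$ and $Q_{n+1}=Q_n+\alpha_{n+1}Q_{n-1}$, so $\Pi_n(\ir)=\ir^nQ_n$. Thus $u_n:=Q_n/\sqrt{\alpha_1\cdots\alpha_{n+1}}$ is the modulus of the $n$th orthonormal polynomial at $\ir$. By induction,
\[
\frac1{|F_{N+1}-F_N|}=\frac{Q_NQ_{N+1}}{\alpha_1\cdots\alpha_{N+1}}=\sqrt{\alpha_{N+2}}\,u_Nu_{N+1}=\sum_{n=0}^Nu_n^2=:S_N .
\]
By the Cauchy--Schwarz inequality, $1/S_N$ is the minimum of $\int|P|^2\dr m$ over polynomials with $\deg P\le N$ and $P(\ir)=1$. It can only increase if $m$ increases.

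Our measure is $\frac1{2\pi}\omega_\ell(|s|\nu,|s|x)\dr s$, so by \eqref{eq:omega} we may replace it with $\frac4\pi\operatorname{sech}(2\xi s)\dr s$. This is a rescaled Meixner--Pollaczek weight \cite[\S\S18.19, 18.22]{DLMF}, for which $\alpha_1=2/\xi$ and $\alpha_{n+1}=(\pi n/(4\xi))^2$. Then $S_0=\xi/2$, and
\[
S_{2n}-S_{2n-2}\ge2u_{2n-1}u_{2n}=\frac{2S_{2n-1}}{\sqrt{\alpha_{2n+1}}}\ge\frac{4\xi}{\pi n}S_{2n-2}.
\]
This proves the second bound.

Finally, by \eqref{eq:strip}, the function $\lambda^{-1}\tan2R_\ell(\lambda)$ satisfies condition (B) of Lemma \ref{lem:st}, with $f_0=0$ and $f_1=2d_{\ell,1}$. Hence $\tan2R_\ell(1)\le2d_{\ell,1}$. \qed

\subsection{The Airy quotients}

Let
\[
\EE_\ell(w):=-\ir\,\frac{\Ai^{(\ell)}(w)+\ir\Bi^{(\ell)}(w)}{\Ai^{(\ell)}(w)-\ir\Bi^{(\ell)}(w)},\qquad
B_\ell(z):=\beta_\ell\left(-\left(\tfrac32z\right)^{2/3}\right)+(-1)^\ell\frac\pi4\quad(z>0).
\]
Then $\EE_\ell(w_\ell(\nu,x))=E_\ell(\nu,x)$, and $\EE_\ell(w)=(-1)^\ell\er^{-2\ir B_\ell(z)}$ for $w=-(\frac32z)^{2/3}$.

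\begin{lemma}\label{lem:airy}
\begin{enumerate}[{\normalfont(i)}]
\item On the line $\er^{\pi\ir/3}\RR$, either $\EE_\ell=\infty$ or $\Im\EE_\ell=\frac12$.
\item $B_\ell$ extends holomorphically to $|\arg z|<\pi$, and $B_\ell(z)=z+O(1/z)$ as $z\to\infty$ with $|\arg z|\le\frac{3\pi}4$. It maps $\HH$ conformally onto $G_\ell$.
\item $\EE_0$ is a covering over $\mathbb C\setminus\{0,\ir\}$, and $\EE_1$ is a covering over $\mathbb C\setminus\{0,\ir,\er^{5\pi\ir/6}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Ai(w)\pm\ir\Bi(w)=2\er^{\pm\pi\ir/3}\Ai(w\er^{\mp2\pi\ir/3})$ by \cite[(9.2.11)]{DLMF}. This gives
\begin{equation}\label{eq:airyline}
\EE_\ell(t\er^{-2\pi\ir/3})=\frac\ir2+\frac{\Bi^{(\ell)}(t)}{2\Ai^{(\ell)}(t)},
\end{equation}
and (i) follows. As the zeros of $\Ai^{(\ell)}$ are negative, the zeros and poles of $\EE_\ell$ lie on the rays $\arg w=\mp\frac\pi3$. So $B_\ell$ extends as stated, and its asymptotics follow from \cite[\S9.7(ii)]{DLMF}.

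For $z=\ir s$ and $t=(\frac32s)^{2/3}$, formula \eqref{eq:airyline} reads
\[
2\er^{-2\ir B_\ell(\ir s)}=\left|\Bi^{(\ell)}(t)/\Ai^{(\ell)}(t)\right|+(-1)^\ell\ir .
\]
By the Wronskian, the first term on the right increases from $\sqrt3$ to $+\infty$. Also $B_\ell(0)=(-1)^{\ell+1}\frac\pi{12}$. Hence $B_\ell$ maps the upper imaginary half-axis bijectively onto the upper half of $\partial G_\ell$. Symmetry and the argument principle give (ii).

For (iii), recall that a meromorphic function on $\mathbb C$ is a covering over any domain which contains none of its critical or asymptotic values. By the Wronskian, $\EE_0$ has no critical points, and the only critical point of $\EE_1$ is $0$, with $\EE_1(0)=\er^{5\pi\ir/6}$. Along the rays $\arg w=0,\frac{2\pi}3,-\frac{2\pi}3$, the function $\EE_\ell$ tends to $\ir,0,\infty$. A curve going to infinity on which it has any other limit must eventually stay in one of the three sectors between these rays. Rotating $w$ by $\frac{2\pi}3$ changes $\EE_\ell$ by a M\"obius map permuting $\ir,0,\infty$, so we may assume that the sector is $|\arg(-w)|\le\frac\pi3$. Then $\er^{-2\ir B_\ell}$ has a finite non-zero limit along the curve. By continuity $B_\ell$ has a finite limit, contradicting (ii).
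\end{proof}

\subsection{Proof of Theorem \ref{thm:airy}}

Write $w_\ell(\lambda):=w_\ell(\lambda\nu,\lambda x)$ and $E_\ell(\lambda):=E_\ell(\lambda\nu,\lambda x)$. We apply Lemma \ref{lem:st} to $f=\lambda^{-2/3}w_0$ and to $f=\lambda^{-2/3}|w_1|$. Their expansions are \eqref{eq:cherry}.

Condition \eqref{eq:at0} follows from \eqref{eq:small}. Indeed, let $\lambda\to0^+$. If $\ell=1$ and $x>\nu$, then $w_1(\lambda)$ tends to the first negative zero of $\Ai'$. In all other cases $w_\ell(\lambda)\to+\infty$ and $w_\ell(\lambda)=O(\log\frac1\lambda)$. It remains to show that $w_1$ is defined and to check condition (A).

If $\mathcal C$ solves Bessel's equation of order $\lambda\nu$, then $u(r)=\mathcal C(\lambda r)$ satisfies
\begin{equation}\label{eq:energy}
\big[r\bar uu'\big]_{r_1}^{r_2}=\int_{r_1}^{r_2}r|u'|^2\dr r+\lambda^2\int_{r_1}^{r_2}\left(\frac{\nu^2}r-r\right)|u|^2\dr r .
\end{equation}
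Take $\mathcal C=J_{\lambda\nu}$ and $(r_1,r_2)=(0,x)$. For $\lambda\in\QQ$, the boundary term at $0$ vanishes, and the right-hand side is non-zero because $\lambda^2$ is not real. Hence
\begin{equation}\label{eq:noti}
E_\ell(\lambda)\ne\ir\qquad\text{for }\lambda\in\QQ .
\end{equation}

\paragraph{Case $\ell=0$, $x\ge\nu$.}
Let first $x>\nu$. By \eqref{eq:ER}, \eqref{eq:noti}, \eqref{eq:key} and Lemma \ref{lem:signs}, $E_0(\lambda)$ omits $0,\ir,\infty$ on $\overline\QQ\setminus\RR$. By Lemma \ref{lem:airy}(iii), the real-analytic function $w_0(\lambda)$ continues analytically to $\overline\QQ\setminus\{0\}$, with $\EE_0(w_0(\lambda))=E_0(\lambda)$.

For large $|\lambda|$, uniqueness of continuation gives
\[
w_0(\lambda)=-\left(\tfrac32B_0^{-1}\big(\lambda\xi-R_0(\lambda)\big)\right)^{2/3},
\]
where $B_0^{-1}(\sigma)=\sigma+O(1/\sigma)$ is the inverse near infinity provided by Lemma \ref{lem:airy}(ii). So $f(\lambda)\to\zeta$ as $\lambda\to\infty$ in $\overline\QQ$.

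For small $|\lambda|$, we have by \eqref{eq:small}
\[
\frac{\Ai(w_0)}{\Bi(w_0)}=-\frac{J_{\lambda\nu}(\lambda x)}{Y_{\lambda\nu}(\lambda x)}=\frac{\pi+o(1)}{2\log(1/|\lambda|)} .
\]
Since $\log(2\Ai(w)/\Bi(w))=-\frac43w^{3/2}+o(1)$ for $|\arg w|\le\frac\pi4$, the same uniqueness argument gives
\[
w_0(\lambda)\sim\left(\tfrac34\log\log(1/|\lambda|)\right)^{2/3}\qquad\text{as }\lambda\to0\text{ in }\overline\QQ .
\]
Thus $f=o(|\lambda|^{-2})$ near $0$, and $\Im f(\ir s)<0$ for small $s>0$.

If $\Im f(\ir s)=0$ for some $s>0$, then $w_0(\ir s)\in\er^{\pi\ir/3}\RR$. This contradicts Lemma \ref{lem:airy}(i), because $E_0(\ir s)$ is finite and has imaginary part $b(s\nu)>\frac12$. So $\Im f\le0$ on both sides of $\QQ$, and the maximum principle gives (A).

Condition (A) for $x=\nu$ follows by letting $x\to\nu^+$, since pointwise limits of Stieltjes functions are Stieltjes functions. In particular $w_0(\nu,\nu)\ge0$, that is, $\theta_\nu(\nu)\le-\frac\pi3$ for all $\nu>0$.

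\paragraph{Case $\ell=1$, $x>\nu$.}
Let $\Phi(\lambda):=\lambda\xi+R_1(\lambda)$. For $s>0$, \eqref{eq:strip}, \eqref{eq:ER} and \eqref{eq:key} give $0<\Re\Phi(\ir s)<\frac\pi4$ and
\[
\sin\big(2\Re\Phi(\ir s)\big)=b(s\nu)\er^{-2\Im\Phi(\ir s)}>\tfrac12\er^{-2|\Im\Phi(\ir s)|}.
\]
By symmetry and $\Phi(0)=\frac\pi4$, we get $\Phi(\ir\RR)\subset G_1$. The map $\Phi$ is open on $\HH$ and proper on $\overline\HH$, so the boundary of $\Phi(\HH)$ lies in $G_1$. The connected set $\mathbb C\setminus G_1$ misses this boundary, and it is not contained in $\Phi(\HH)\subset\HH$. Therefore $\Phi(\HH)\subset G_1$.

Taking $\lambda=1$ gives $\phi_\nu(x)>\frac\pi3$. Moreover, $z(\lambda):=B_1^{-1}(\Phi(\lambda))$ maps $\HH$ to $\HH$ and is positive on the positive axis. As in Lemma \ref{lem:st}, $-\pi<\arg(z/\lambda)\le0$ in $\QQ$. Since $f=(3z/(2\lambda))^{2/3}$, condition (A) holds. Letting $x\to\nu^+$, we also get $\phi_\nu(\nu)\ge\frac\pi3$.

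\paragraph{Case $x<\nu$.}
By the previous cases and monotonicity, $-\frac\pi2<\theta_\nu(x)<-\frac\pi3$ and $\frac\pi3<\phi_\nu(x)<\frac\pi2$ whenever $0<x<\nu$. So for $\lambda>0$, both functions $w_\ell(\lambda)$ are defined, positive and real-analytic, and $\Im E_\ell(\lambda)>\frac12$. We claim that
\begin{equation}\label{eq:half}
\Im E_\ell(\lambda)>\tfrac12\qquad\text{for all }\lambda\in\QQ .
\end{equation}

We start at the turning point. Put
\[
E^*_\ell(\lambda):=E_\ell(\lambda\nu,\lambda\nu),\qquad M(\lambda):=-\lambda\nu\,\frac{H^{(1)\prime}_{\lambda\nu}(\lambda\nu)}{H^{(1)}_{\lambda\nu}(\lambda\nu)} .
\]
For $\lambda\in\QQ$, apply \eqref{eq:energy} on $(\nu,\infty)$ to the decaying solution $\mathcal C=H^{(1)}_{\lambda\nu}$. It shows that $M$ is finite and is a combination of $1$ and $-\lambda^2$ with positive coefficients. Hence $-\pi<\arg M<0$ in $\QQ$. On the imaginary axis, $M>0$ by Lemma \ref{lem:signs}. Letting $x\to\nu^+$ in \eqref{eq:strip} and \eqref{eq:ER}, we find
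\[
\Im E^*_\ell\ge0,\qquad \Re E^*_1\le0\le\Re E^*_0\qquad\text{on }\overline\QQ\setminus\{0\},
\]
and $\arg M=R_0(\lambda\nu,\lambda\nu)+R_1(\lambda\nu,\lambda\nu)-\frac\pi2\in[-\frac\pi2,0]$ for $\lambda>0$.

Fix $\gamma$ with $\Im\gamma<0$, and consider the bounded harmonic function
\[
A(\lambda):=\arg M+\arg(E^*_1-\gamma)-\arg(E^*_0-\gamma),
\]
where the last two arguments lie in $(0,\pi)$. Clearly $A<\pi$. On the imaginary axis $A\ge0$, because $\Im E_0^*=\Im E_1^*$ by \eqref{eq:key}. Next, $\arg(E_0^*-\gamma)\le\frac\pi2$ if $\Re\gamma\le0$, and $\arg(E_1^*-\gamma)\ge\frac\pi2$ if $\Re\gamma\ge0$. In both cases $A>-\pi$ on the real axis. By the maximum principle,
\[
2\arg\lambda-\pi<A<\pi\qquad\text{in }\QQ .
\]
The numbers $0$, $2\arg\lambda$ and $A$ therefore differ pairwise by less than $\pi$. So $1$, $\lambda^2$ and $\er^{\ir A}$ lie in an open half-plane whose boundary passes through the origin.

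Take $\mathcal C=H^{(2)}_{\lambda\nu}-\ir\gamma H^{(1)}_{\lambda\nu}$. Then $-\nu u'(\nu)/u(\nu)=M(E_1^*-\gamma)/(E_0^*-\gamma)$ has argument $A$. By \eqref{eq:energy} on $(x,\nu)$, the number $-x\overline{u(x)}u'(x)$ is a combination of $1$, $\lambda^2$ and $\er^{\ir A}$ with positive coefficients, so it is non-zero. This means that $E_\ell(\lambda)\ne\gamma$ for $\ell=0,1$.

Since $\gamma$ was arbitrary, the meromorphic function $E_\ell$ omits the lower half-plane on $\QQ$. It thus has no poles there, and $\Im E_\ell\ge0$. On the boundary, $\Im E_\ell>\frac12$ outside a countable set, by \eqref{eq:key} and the first paragraph of this case. The maximum principle gives \eqref{eq:half}.

By \eqref{eq:half}, \eqref{eq:noti} and Lemma \ref{lem:airy}(iii), $w_\ell(\lambda)$ continues analytically to $\QQ$. By Lemma \ref{lem:airy}(i), it never meets the line $\er^{\pi\ir/3}\RR$. Hence $\arg w_\ell$ takes values in $(-\frac{2\pi}3,\frac\pi3)$, and it vanishes on the real axis. The maximum principle now gives $-\frac43\arg\lambda\le\arg w_\ell\le\frac23\arg\lambda$. So $-\pi<\arg f\le0$, which implies (A). \qed

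\subsection{Proof of Theorem \ref{thm:two}}

We construct the extension for imaginary $\nu$ and all $\sigma$, then for all $\nu$ and $\sigma=\sigma_k:=\pi(k-\frac14)$, and finally interpolate.

\paragraph{Step 1: imaginary order.}
Fix $\mu\in\RR$, and let $\mathcal M(z):=H^{(1)}_{\ir\mu}(z)H^{(2)}_{\ir\mu}(z)$. This function is real for $z>0$, tends to zero at infinity in $\overline\HH$, and is $O(\log^2|z|)$ at the origin. By \eqref{eq:Himag},
\[
\Re\mathcal M(\pm\ir y)=4\pi^{-2}\cosh(\pi\mu)K^2\ge0 .
\]
Hence $\Re\mathcal M>0$ in $\HH$. We may therefore write $E_0(\ir\mu,z)=\er^{-2\ir\Theta_\mu(z)}$, where $\Theta_\mu$ is holomorphic in $\HH$ and
\begin{equation}\label{eq:Theta}
\Theta_\mu(z)=z-\tfrac{\ir\pi\mu}2+O(1/z)\qquad\text{as }z\to\infty .
\end{equation}
It is jointly continuous in $(\mu,z)$, and $\overline{\Theta_\mu(z)}=\Theta_{-\mu}(\bar z)$. By the Wronskian, $z\Theta'_\mu(z)=2/(\pi\mathcal M(z))$ has positive real part. So $\Re\Theta_\mu$ increases along rays from the origin. Also, $\Theta_\mu$ is injective, because $(\Theta_\mu(z_2)-\Theta_\mu(z_1))/(\log z_2-\log z_1)$ is a mean value of $z\Theta_\mu'$.

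We claim that $G_0\subset\Theta_\mu(\HH)$. The image is open and contains all large positive numbers, and $G_0$ is connected. So it suffices to show that no cluster value of $\Theta_\mu$ at the boundary of $\HH$ belongs to $G_0$. By symmetry, we need only consider the boundary points $\ir y$ with $0\le y\le\infty$.

If $y=\infty$, or if $y$ is a zero of $K$, then $\Theta_\mu\to\infty$. At any other $y>0$, the function $\Theta_\mu$ is continuous, and $\Re\Theta_\mu(\ir y)\le0$ by radial monotonicity and \eqref{eq:Theta}. Every $\sigma\in G_0$ with $\Re\sigma\le0$ satisfies $\Im\er^{-2\ir\sigma}<\frac12$. Hence $\Theta_\mu(\ir y)\notin G_0$ by \eqref{eq:key}.

For $y=0$ it is enough to prove that
\begin{equation}\label{eq:origin}
\limsup_{z\to0}\Re\Theta_\mu(z)\le-\tfrac\pi4 .
\end{equation}
If $\mu=0$, this holds because $E_0(0,z)\to\ir$ and $\Theta_0=\theta_0+\frac\pi4$ on the positive axis. If $\mu\ne0$, then $L$ oscillates near the origin, so it has a zero $y_1>0$. By \eqref{eq:key}, $\Re\Theta_\mu(\pm\ir y_1)\in-\frac\pi4+\pi\mathbb Z$. Being non-positive, these two numbers are at most $-\frac\pi4$. By radial monotonicity, $\Re\Theta_\mu$ is bounded above in the half-disc $\HH\cap\{|z|<y_1\}$, and its upper limit is at most $-\frac\pi4$ at every non-zero point of the diameter. So $\Re\Theta_\mu+\frac\pi4$ is at most a constant times the harmonic measure of the semicircle. This proves \eqref{eq:origin} and the claim.

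We set $c(\ir\mu,\sigma):=\Theta_\mu^{-1}(\sigma)\in\HH$ for $\sigma\in G_0$. This function is holomorphic in $\sigma$, and jointly continuous by the implicit function theorem.

\paragraph{Step 2: zeros of $J_\nu$.}
For $\Re\nu>-1$, the zeros of the entire function $z^{-\nu}J_\nu(z)$ are non-zero and simple. By Hankel's expansion, those of large modulus lie within $o(1)$ of the points $\pm\pi(n+\frac\nu2-\frac14)$, locally uniformly in $\nu$. So no zero escapes to infinity as $\nu$ moves along a compact path. By the monodromy theorem, each $j_{\nu,k}$ extends holomorphically to $\Re\nu>-1$.

For $\Re\nu\ge0$ there are no imaginary zeros, that is, $I_\nu(y)\ne0$ for $y>0$. For imaginary $\nu$ this follows from \eqref{eq:Isq}. For $\Re\nu>0$, a zero would give
\[
\int_0^y\left(r|I_\nu'(r)|^2+\Big(r+\frac{\nu^2}r\Big)|I_\nu(r)|^2\right)\dr r=0,
\]
forcing $\nu^2<0$, which is impossible. Thus $j_{\nu,k}\in\HH$ for all $\nu\in\overline\HH$.

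The number $\Theta_\mu(j_{\ir\mu,k})$ belongs to $-\frac\pi4+\pi\mathbb Z$, depends continuously on $\mu$, and equals $\sigma_k$ at $\mu=0$. Hence $c(\ir\mu,\sigma_k)=j_{\ir\mu,k}$.

\paragraph{Step 3: interpolation.}
Let $T(z):=(z-1)/(z+1)$, which maps $\HH$ onto the unit disc. For $(\nu,\sigma)\in\HH\times G_0$, define the Poisson integral
\[
g(\nu,\sigma):=\frac1\pi\int_{\RR}\frac{\Re\nu}{|\nu-\ir\mu|^2}\,T\big(c(\ir\mu,\sigma)\big)\dr\mu .
\]
Then $|g|<1$, $g$ is holomorphic in $\sigma$, and $g$ extends continuously to $\overline\HH\times G_0$.

The function $T(j_{\nu,k})$ is bounded and holomorphic on $\overline\HH$, so by Step 2 it equals $g(\nu,\sigma_k)$. For fixed $\nu\in\HH$, the function $\sigma\mapsto\partial g/\partial\bar\nu$ is therefore a bounded holomorphic function on $\HH$ which vanishes at every $\sigma_k$. Since $\sum1/\sigma_k=\infty$, these points violate the Blaschke condition, and $\partial g/\partial\bar\nu\equiv0$. So $\tilde c:=T^{-1}\circ g$ is a holomorphic map $\HH\times G_0\to\HH$.

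It remains to identify $\tilde c$ with $c$. Fix a real $\sigma>-\frac\pi{12}$. The function
\[
\nu\mapsto H^{(2)}_\nu\big(\tilde c(\nu,\sigma)\big)-\ir\er^{-2\ir\sigma}H^{(1)}_\nu\big(\tilde c(\nu,\sigma)\big)
\]
is holomorphic in $\HH$, continuous on $\overline\HH$ and zero on the imaginary axis. Hence it vanishes identically. So both $\tilde c(\nu,\sigma)$ and $c(\nu,\sigma)$ solve $E_0(\nu,z)=\er^{-2\ir\sigma}$, and they agree at $\nu=0$. By the implicit function theorem they agree for small $\nu>0$, and by real analyticity for all $\nu>0$. \qed

\subsection{Proof of Theorem \ref{thm:zeros}}

Set
\[
X(\lambda):=\lambda^{-1}c(\lambda\nu,\lambda\sigma),\qquad
\hat X(\lambda):=\lambda^{-1}c\left(\lambda\nu,B_0\left(\tfrac23|a|^{3/2}\lambda\right)\right).
\]
Both equal $c(\nu,\sigma)$ at $\lambda=1$. Both satisfy condition (B) of Lemma \ref{lem:st}, by Theorem \ref{thm:two} and Lemma \ref{lem:airy}(ii). They satisfy \eqref{eq:at0}, because $\lambda X\to c(0,0)$ and $\lambda\hat X\to c(0,-\frac\pi{12})$ as $\lambda\to0^+$.

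For $\lambda>0$ they solve the equations
\[
\lambda^{-1}\left(\theta_{\lambda\nu}(\lambda X)+\tfrac\pi4\right)=\sigma,\qquad\lambda^{-2/3}w_0(\lambda\nu,\lambda\hat X)=a .
\]
The left-hand sides are monotone in the unknown. By \eqref{eq:debye} and \eqref{eq:cherry}, their asymptotic expansions are the left-hand sides of \eqref{eq:rev1} and \eqref{eq:rev2} with $\epsilon=\lambda^{-2}$, uniformly near $x_0$ and $\hat x_0$. Both points exceed $\nu$, so $\xi'_\nu$ and $\zeta_\nu'$ do not vanish there. Consequently, for each $N$ the true solution is within $O(\lambda^{-2N-2})$ of the formal solution truncated after $\epsilon^N$. Lemma \ref{lem:st} completes the proof. \qed

\section{Derivatives of ultraspherical Bessel functions}\label{sec:ultra}

\subsection{Setup III}

Let $\eta\ge0$. The phase function $\psi_{\nu,\eta}$ of the derivatives of $x^{-\eta}J_\nu(x)$ and $x^{-\eta}Y_\nu(x)$ is the continuous argument of $xH^{(1)\prime}_\nu(x)-\eta H^{(1)}_\nu(x)$ with $\psi_{\nu,\eta}(0^+)=\frac\pi2$. For $\eta=\frac d2-1$ it determines the Neumann eigenvalues of the ball in $\RR^d$. By the Wronskian, $0<\psi_{\nu,\eta}-\theta_\nu<\pi$, and so $\psi_{\nu,\eta}(x)-\phi_\nu(x)\to0$ as $x\to+\infty$.

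For $x>\nu$, put
\[
h(t):=h_1(t)+\frac\eta{pt}h_0(t).
\]
Debye's expansions read $\log h_\ell(t)\sim\sum_{n\ge1}(-1)^nP_{\ell,n}(1/p)t^{-n}$. Let $d^\eta_n$ be the coefficient of $t^{1-2n}$ in the resulting expansion of $\log h(t)$. It is a polynomial in $\eta$, $\nu$ and $1/p$; for example, $d_1^\eta=d_{1,1}+\eta/p$.

\subsection{Main results IV: bounding the ultraspherical phase}

\begin{theorem}\label{thm:ultra}
For all $\eta\ge0$ and $x>\nu\ge0$,
\[
\psi_{\nu,\eta}(x)-\xi-\frac\pi4\simeq d_1^\eta-d_2^\eta+d_3^\eta-\cdots,
\]
and the convergents of this series tend to the left-hand side.
\end{theorem}

\begin{remark}
Theorem 3.5 of \cite{FLPS} gives a lower bound for $\nu>\eta>0$ and $x$ beyond a root of an explicit polynomial. It comes from a differently arranged expansion, and its range of $x$ differs from ours. Theorem \ref{thm:ultra} is two-sided, and encloses every zero exceeding $\nu$ as in Corollary \ref{cor:zeros}.
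\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:ultra}]
In the upper half-plane, \S\ref{subs:debye} and the maximum principle give $\Im h_1<0$ and $0<\arg h_0(t)\le\frac12\arg t$. Hence $\Im h<0$ there, and also on the upper side of the negative axis. Thus $\omega(s):=-\arg h(s\er^{\pi\ir})\in(0,\pi)$.

By \eqref{eq:Hh}, $\psi_{\lambda\nu,\eta}(\lambda x)-\lambda\xi-\frac\pi4$ equals $-\arg h(\ir\lambda)$ modulo $2\pi$. As in \S\ref{subs:debye}, Poisson's formula and the limit $x\to+\infty$ give
\[
\psi_{\lambda\nu,\eta}(\lambda x)-\lambda\xi-\frac\pi4=\frac1\pi\int_0^\infty\frac{\lambda\,\omega(s)}{\lambda^2+s^2}\dr s,
\]
and monotone convergence identifies the moments with $d_n^\eta$.

By Lemma \ref{lem:LG} and \eqref{eq:omega}, $h(s\er^{\pi\ir})\to1$ and $\Im h(s\er^{\pi\ir})=O(\er^{-2\xi s})$ as $s\to\infty$. So $\omega(s)\le C\er^{-2\xi s}$ with $C=C(\nu,x,\eta)$, and the comparison argument of \S\ref{subs:rate} proves convergence.
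\end{proof}

\section{Benchmarking and conclusions}\label{sec:bench}

The sharpest uniform bound for $j_{\nu,k}$ that we know of is Dunster's \cite{D2}. In terms of
\[
\varrho:=\frac{j_{\nu,k}-\hat x_0-\hat x_1+\hat x_2}{\hat x_3},
\]
it states that for $\nu\ge1$ and $k\ge1$,
\[
0.969746-\chi_k\nu^{-5/3}<\varrho<1.013023+\chi_k\nu^{-5/3},
\]
where $\chi_k>0$ is explicit and $\chi_k\nu^{-5/3}\approx0.62$ for $\nu=k=1$. Theorem \ref{thm:zeros}(ii) and \eqref{eq:env} with $N=2$ give
\[
\left(1+\hat x_4/\hat x_3\right)^{-1}<\varrho<1\qquad\text{for all }\nu\ge0,\ k\ge1,
\]
and the same statement holds after any number of terms. The upper bound is always the better of the two. The constant $1$ is optimal, since $\hat x_n$ is homogeneous of degree $1-2n$ in $(\nu,\hat x_0)$, and so the lower bound tends to $1$ when these grow proportionally.

We illustrate the size of the enclosures using the coefficients listed in \cite{D2}. For $\nu=0$,
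\[
\hat x_0=\tfrac23|a|^{3/2},\qquad \hat x_1=\frac1{18\hat x_0},\qquad \hat x_2=\frac{71}{1944\hat x_0^3},\qquad \hat x_3=\frac{6673}{58320\hat x_0^5}.
\]
The convergents $F_2$ and $F_3$ give $2.4043<j_{0,1}<2.4051$, against $2.3561<j_{0,1}<2.4082$ in \cite{FLPS}. For $\nu=500000$ and $k=1$, the enclosures of \cite{FLPS} and \cite{QW} have widths of about $1.2$ and $0.013$. The simplest enclosure from Theorem \ref{thm:zeros}(ii) has width $\hat x_1\approx1/(70\nu)\approx3\times10^{-8}$. At the turning point, where the Debye coefficients are infinite, Theorem \ref{thm:airy} gives
\[
\beta_0\left(\frac{2^{1/3}}{70\,\nu^{4/3}}\right)<\theta_\nu(\nu)<\beta_0\left(\frac{2^{1/3}}{\nu^{4/3}}\left(\frac1{70}-\frac{82}{73125\,\nu^2}\right)\right)\qquad\text{for all }\nu>0 .
\]

Some limitations remain. We have proved convergence of the continued fractions only for the series in Theorems \ref{thm:debye} and \ref{thm:ultra}; for the other series we claim only \eqref{eq:env} and \eqref{eq:cf}. Zeros of derivatives are enclosed by inverting the phase bounds, and Remark \ref{rem:false} shows that Theorem \ref{thm:zeros}(i) cannot be extended to all of them. We have not treated $\eta<0$.

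\end{document}
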